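\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tH}{\tilde{\mathbf H}}
\newcommand{\tY}{\tilde{\mathbf Y}}

\begin{document}

\title{MIMO Broadcast Channel with an Adaptive Eavesdropper: Constant-Gap Secrecy Capacity and More Than Two Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian broadcast channel with $N$ transmit antennas, $K$ multi-antenna receivers and a noiseless eavesdropper, about which only a bound on the number of antennas is known. He, Khisti and Yener found its secrecy degrees of freedom (s.d.o.f.) region for $K=2$. We determine the secrecy capacity region with private messages, for every $K$, to within $1.54N$ bits per message. With an additional common message and $K=2$, we determine it to within $3.54N$ bits. These gaps depend neither on the power nor on the channel matrices. For three receivers with common and private messages we find the s.d.o.f.\ region of every channel, which can be smaller than the cut-set bound. All our codes are semantically secure against an eavesdropper that changes its matrix at each channel use in response to what it has observed. Finally, we give a four-receiver channel whose s.d.o.f.\ region with a common message determines the Katz--Tao sum--difference exponent, the value of which is an open problem.
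\end{abstract}

\section{Introduction}

Information theoretic secrecy goes back to Shannon~\cite{shannon} and, for noisy channels, to Wyner~\cite{wyner}. The secrecy capacity of the multi-antenna wiretap channel is known when the transmitter has the eavesdropper's matrix~\cite{kw}, or a bound on its gain~\cite{sl}. He and Yener~\cite{hy} assumed only a bound on its rank. They obtained the s.d.o.f.\ of the single-user channel, and of a broadcast channel with equal numbers of antennas. He, Khisti and Yener~\cite{hky} then showed that the cut-set bound is the s.d.o.f.\ region of every two-receiver channel with common and private messages. In~\cite{hky} the eavesdropper's matrix is fixed and the leakage rate is only required to be $o(\log P)$, where $P$ is the power. The conference version~\cite{hkyconf} considers an arbitrarily varying matrix. More receivers, a time-varying eavesdropper and a constant-gap analysis are all listed as open directions in~\cite{hky}. Reference~\cite{amir} studies the sum s.d.o.f.\ for $K$ receivers, but draws the eavesdropper's matrix from a continuous distribution, which excludes the worst case.

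In this paper we address these three directions. For private messages we show that the cut-set bound is achievable to within a constant for any number of receivers, and for two receivers we show the same with a common message. For three receivers with a common message, further inequalities are needed and we find all of them. For four receivers we show that the problem contains an open question of additive combinatorics. The scheme of~\cite{hky} diagonalizes the two channel matrices simultaneously, which is in general impossible for three. We use an isotropic input instead, and let each message be a hash of a quantity that its receivers can recover. The hash functions are announced only after the eavesdropper has made its measurements.

We note that related questions arise in wireline networks. Agarwal, Cardone and Fragouli~\cite{acf} prove a secure cut-set bound for many destinations and achieve it in special cases. Without secrecy, inequalities of the type in our three-receiver region are due to Grokop and Tse~\cite{gt}; see also~\cite{slc}. The decomposition of three subspaces that we use is classical. Yao and Jafar~\cite{yj} apply it to computation broadcast, and report an earlier use by Wang for the three-user MIMO broadcast channel. We therefore claim no novelty for the three-receiver result without an eavesdropper.

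Several of our tools are also borrowed. Encoding by inverting a random binning is due to Yassaee, Aref and Gohari~\cite{yag}, and our variance estimate is a distributed leftover hash lemma~\cite{wull}. Reusing one seed over many blocks is from Bellare, Tessaro and Vardy~\cite{btv}. Noisy copies of the channel outputs serve as auxiliary variables in the constant-gap results of Lim, Kim and Kim~\cite{lkk}. Digit expansions are a standard way of converting entropies into degrees of freedom~\cite{wsv}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the results. Section~\ref{sec:hash} develops the code shared by all the proofs, which occupy Sections~\ref{sec:p1}--\ref{sec:p4}. Section~\ref{sec:concl} lists what remains open.

\section{System Model}\label{sec:model}

The transmitter has $N$ antennas and the eavesdropper has $N_E$, where $0\le N_E<N$. At time $i$ the outputs are
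\begin{align}
\m Y_k(i)&=\m H_k\m X(i)+\m Z_k(i),\qquad k=1,\dots,K,\\
\tY(i)&=\tH(i)\m X(i).
\end{align}
The nonzero complex matrices $\m H_k$ are known to everyone, and the noise vectors are independent $\mathcal{CN}(0,\m I)$. Every transmitted sequence must satisfy $\sum_{i\le n}\|\m X(i)\|^2\le nP$. Receiver $k$ wants a common message $W_0$ and a private message $W_k$. The encoder may randomize, but it shares no randomness with the receivers.

The eavesdropper knows the code. A \emph{strategy} chooses the $N_E\times N$ matrix $\tH(i)$ as a function of the earlier observations and of private randomness. The \emph{view} $\Omega$ consists of this randomness and $\tY^n$. We may assume that $\tH(i)$ has orthonormal rows, since only its row space matters and a larger row space can only help the eavesdropper. For a code of length $n$ let
\begin{equation}\label{eq:sec}
\delta_n=\sup_{\text{strategies}}\ \max_{w,w'}\ \|P_{\Omega|W=w}-P_{\Omega|W=w'}\|_{\rm TV},
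\end{equation}
where $W=(W_0,\dots,W_K)$. A rate tuple is \emph{achievable} if it is a limit of tuples for which there are codes with vanishing maximal error probability and $n\delta_n\to0$. By the continuity bound for entropy, this gives $I(W;\Omega)\to0$ uniformly over strategies and message distributions, which is semantic security. The s.d.o.f.\ region is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable tuples. Logarithms are to base $2$.

\begin{remark}
Our converses use only independent uniform messages, an average power constraint, a constant matrix $\tH$ and a vanishing leakage rate. For the s.d.o.f.\ converses a leakage rate of $o(\log P)$ suffices. Hence the s.d.o.f.\ regions below also hold in the model of~\cite{hky}.
\end{remark}

\begin{remark}\label{rem:ts}
Time sharing is permitted. If codes are concatenated, changing the messages of one segment at a time shows that the quantities~\eqref{eq:sec} at most add. Also, since the guarantees hold for every message tuple, different messages may carry dependent data.
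\end{remark}

\section{Main Results}\label{sec:results}

Throughout, $S$ is a nonempty set of receivers, $R(S)=\sum_{k\in S}R_k$, and $d(S)$ is defined likewise. We abbreviate $\{1,2\}$ to $12$, and so on. Let $\m H_S$ stack the matrices $\m H_k$, $k\in S$, and let $V_S$ be its row space and $r_S$ its rank. For a positive definite $N\times N$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, put $\psi(\m M)=\sum_{i>N_E}\log\lambda_i$. Define
\begin{gather*}
\rho=P/N,\qquad \m J_S=\m I+\rho\,\m H_S^*\m H_S,\qquad C_S=\psi(\m J_S),\\
c_S=(r_S-N_E)^+,\qquad t_S=\Big(\dim\bigcap_{k\in S}V_k-N_E\Big)^+ .
\end{gather*}
For a fixed channel, $C_S=c_S\log P+O(1)$ as $P\to\infty$.

\begin{theorem}\label{thm:1}
For every $K$, each achievable tuple satisfies
\begin{equation}\label{eq:outer}
R_0+R(S)\le C_S+0.54N\qquad\text{for all }S .
\end{equation}
A nonnegative tuple with $R_0=0$ is achievable if
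\begin{equation}\label{eq:inner}
R(S)\le C_S-\sum_{k\in S}r_k
\end{equation}
for every set $S$ of receivers with positive rates. In particular, the s.d.o.f.\ region with private messages consists of the nonnegative tuples with $d(S)\le c_S$ for all $S$.
\end{theorem}

\begin{theorem}\label{thm:2}
For $K=2$, a nonnegative triple is achievable if
\begin{equation}\label{eq:inner2}
R_0+R(S)\le (C_S-3N)^+\qquad\text{for all }S .
\end{equation}
\end{theorem}

To see the gaps, take a point satisfying~\eqref{eq:outer} and replace each rate $R$ by $(R-\Delta)^+$. The new point is achievable with $\Delta=1.54N$ if $R_0=0$, and with $\Delta=3.54N$ if $K=2$. Dividing~\eqref{eq:outer} and~\eqref{eq:inner2} by $\log P$ recovers~\cite[Theorem~1]{hky}.

\begin{theorem}\label{thm:3}
For $K=3$, the s.d.o.f.\ region consists of the nonnegative tuples satisfying
\begin{align}
d_0+d(S)&\le c_S&&\text{for all }S,\label{eq:3a}\\
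2d_0+d(123)&\le c_{123}+t_{ij}&&\text{for }i\ne j,\label{eq:3b}\\
3d_0+d(S)+d(S')&\le c_S+c_{S'}+t_{123}&&\text{for }|S|,|S'|\ge2,\ S\cup S'=\{1,2,3\}.\label{eq:3c}
\end{align}
\end{theorem}

Inequality~\eqref{eq:3a} is the cut-set bound. The other two account for the repetition of the common message that is needed when the receivers share too few dimensions.

For four receivers the situation changes. Let $\kappa$ be the least constant such that
\begin{equation}\label{eq:kt}
H(A-B)\le\kappa\max\{H(A),H(B),H(A+B)\}
\end{equation}
for all finitely supported, possibly dependent, integer random variables $A,B$. This is the entropy form of the sum--difference exponent of Katz and Tao~\cite{kt}, who proved $\kappa\le11/6$. Its value is unknown. Lemm~\cite{lemm} showed $\kappa>1.778$, and a recent preprint~\cite{far} gives $\kappa<1.827$.

\begin{theorem}\label{thm:4}
Let $K=4$ and $N=N_E+5$. Suppose that every receiver observes the last $N_E$ inputs, and that receivers $1$ to $4$ also observe, respectively,
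\[
(x_1,x_3,x_4),\quad(x_2,x_4,x_5),\quad(x_1+x_2,x_3,x_5),\quad(x_1-x_2,x_3,x_4,x_5),
\]
all in unit noise. Then the supremum of $d_4/(3-d_0)$ over the points $(d_0,0,0,0,d_4)$ of the s.d.o.f.\ region with $d_0<3$ equals $\kappa$.
\end{theorem}

Thus an explicit analogue of Theorem~\ref{thm:3} for four receivers would determine $\kappa$, even if it covered only matrices with entries $0,\pm1$.

\section{Secure Coding by Seeded Hashing}\label{sec:hash}

All our schemes send finitely many \emph{streams}. Stream $j$ is a message of rate $R_j$ intended for a set $\mathcal K_j$ of receivers, and $\cS$ denotes a nonempty set of streams. A quantity is \emph{negligible} if it is at most $2^{-cn}$ for some $c>0$ and all large $n$, uniformly over strategies and messages.

A \emph{source} is, for each $n$, a joint law of $\m X^n$, a finite-valued variable $\Gamma$ independent of $\m X^n$, and discrete variables $U_j$, one for each stream. We require that $\m X^n$ be i.i.d.\ $\mathcal{CN}(0,\rho'\m I)$ with $\rho'<\rho$, that $\Gamma$ take $2^{O(n)}$ values, and that $U_j$ lie in a fixed set $\mathcal U_j$ of size $2^{O(n)}$ except with negligible probability. Sending $\m X^n$ through the channel defines $\m Y_k^n$ and $\Omega$.

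Let $\Pi(i)$ be the orthogonal projection onto the kernel of $\tH(i)$. In this experiment,
\begin{equation}\label{eq:post}
\text{given }(\Omega,\Gamma),\text{ the }\m X(i)\text{ are independent Gaussians with covariances }\rho'\Pi(i).
\end{equation}
This follows by induction on time, because $\tH(i)$ is fixed by the earlier view, while $\m X(i)$ is independent of that view and of the earlier inputs.

\begin{lemma}\label{lem:hash}
Suppose that a source has the following two properties except with negligible probability.
\begin{enumerate}
\item For each $j$ and $k\in\mathcal K_j$, the variable $U_j$ belongs to a list of size at most $2^{n\beta_j}$ determined by $(\m Y_k^n,\Gamma)$.
\item For each $\cS$, the conditional probability of the realized value of $U_\cS$ satisfies $p(U_\cS|\Omega,\Gamma)\le2^{-n\alpha_\cS}$.
\end{enumerate}
Then all nonnegative rates with $\sum_{j\in\cS}(R_j+\beta_j)<\alpha_\cS$ for every $\cS$ are achievable.
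\end{lemma}

\begin{IEEEproof}
\emph{Hashing.} Let $\ell_j=\lceil nR_j\rceil+\lceil n(\beta_j+\epsilon)\rceil$, where $\epsilon>0$ is small enough that each $2^{\ell(\cS)-n\alpha_\cS}$ is negligible. Put $\ell=\sum_j\ell_j$. Identify the values outside $\mathcal U_j$ with one extra symbol, and embed the resulting alphabet in a binary field of size $2^{O(n)}$, at least $2^{\ell_j}$. Let $g_j(u)$ be the first $\ell_j$ bits of $a_ju+b_j$, with all $a_j,b_j$ independent and uniform. The values of $g_j$ at distinct points are uniform and pairwise independent. The \emph{seed} $\Theta=(\Gamma,(a_j,b_j)_j)$ has $O(n)$ bits and is independent of $\Omega$.

For a message tuple $w$, let $\mathcal B_w$ be the event that $g_j(U_j)=(w_j,0,\dots,0)$ for all $j$. It has probability $2^{-\ell}$ and is independent of the source and channel variables. We claim that
\begin{equation}\label{eq:lhl}
\eta=\Ex\,\big|2^{\ell}\Pr[\mathcal B_w|\Theta,\Omega]-1\big|
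\end{equation}
is negligible.

Fix $(\Omega,\Gamma)$ and write $p$ for the conditional law of $U=(U_j)_j$. Call $u$ \emph{regular} if $u_j\in\mathcal U_j$ for all $j$ and $p(u_\cS)\le2^{-n\alpha_\cS}$ for all $\cS$. Let $q$ be the mass of the regular tuples. We have
\[
2^{\ell}\Pr[\mathcal B_w|\Theta,\Omega]=\sum_u2^\ell p(u)\,1\{g_j(u_j)=(w_j,0,\dots,0)\text{ for all }j\}.
\]
Over the choice of hashes, the regular terms have total mean $q$ and the others have total mean $1-q$. Two regular terms are independent if $u,u'$ agree nowhere. If they agree exactly on $\cS$, the covariance is $p(u)p(u')(2^{\ell(\cS)}-1)$. The regular part therefore has variance at most $v=\sum_\cS2^{\ell(\cS)-n\alpha_\cS}$. Hence $\eta\le\sqrt v+2\Ex(1-q)$, which proves the claim.

\emph{One block.} Consider first the experiment conditioned on $\mathcal B_w$. By~\eqref{eq:lhl}, the law of $(\Theta,\Omega)$ is within $\eta$ of $P_\Theta\times Q$, where $Q$ is the law of the view under i.i.d.\ Gaussian input. The source and channel variables keep their law, so the lists and the power constraint fail with negligible probability. A receiver that knows $\Theta$ looks for the unique member of its list whose hash ends in $\lceil n(\beta_j+\epsilon)\rceil$ zeros, and reads off $w_j$. By pairwise independence, when $U_j\in\mathcal U_j$ the probability that some wrong member passes this test is at most $2^{-n\epsilon}$.

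The actual encoder draws $\Theta$ from $P_\Theta$, and then draws $(\m X^n,U)$ from its conditional law given $\Theta$ and $\mathcal B_w$ (arbitrarily if that event is null). It sends $\m X^n$, or zero if $\m X^n$ violates the power constraint. Before this last replacement, the experiment differs from the conditioned one only in the marginal of $\Theta$, and so by at most $\eta$ in total variation. Thus, for every $w$ and every strategy, both the error probability and the distance of $(\Theta,\Omega)$ from $P_\Theta\times Q$ are at most a negligible $\eta'$.

\emph{Many blocks.} The encoder draws one seed and encodes $n$ blocks with it, independently given the seed. It then broadcasts the seed with an ordinary channel code. This takes $O(n)$ channel uses, since some beam reaches all the receivers. The total length is $n^2+O(n)$, the rates tend to $R_j$, and the maximal error probability vanishes by the union bound. Other lengths are obtained by padding.

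Fix all the messages and a strategy. Let $\Omega_s$ be the view after $s$ blocks, and let $Q_s$ be its law under i.i.d.\ Gaussian input. We show by induction that $(\Theta,\Omega_s)$ is within $s\eta'$ of $P_\Theta\times Q_s$. Replace the law of $(\Theta,\Omega_s)$ by this product, at a cost of $s\eta'$. Given $\Omega_s$, the seed now has law $P_\Theta$ and the eavesdropper follows a fixed strategy in the next block. The one-block bound then adds at most $\eta'$.

The input in the final phase depends only on $\Theta$, so the complete view is obtained from $(\Theta,\Omega_n)$ by a map that does not involve the messages. Therefore~\eqref{eq:sec} is at most $2n\eta'$, which tends to zero even after multiplication by the length.
\end{IEEEproof}

We next specialize to Gaussian auxiliary variables.

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be uniform on a finite set. For each stream let $\m A_j=\m A_j(\gamma)$ be an $m_j\times N$ matrix, and let $\m A_\cS$ stack these matrices over $\cS$. Nonnegative rates are achievable if, for every $\cS$,
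\begin{equation}\label{eq:gauss}
\sum_{j\in\cS}\Big(R_j+\max_{k\in\mathcal K_j}\Ex\log\det(\m I+\m A_j\m J_k^{-1}\m A_j^*)\Big)<\min_\Pi\Ex\log\det(\m I+\m A_\cS\Pi\m A_\cS^*),
\end{equation}
where $\Pi$ ranges over the orthogonal projections of rank $N-N_E$.
\end{lemma}

\begin{IEEEproof}
Fix $\epsilon>0$. Let $\m u\in\mathbb C^M$ be complex Gaussian with any mean and covariance $\Sigma\succeq\m I$, and let $U$ be the cube containing it in a grid of side $\delta$. The quantity $\|\Sigma^{-1/2}(\m u-\Ex\m u)\|^2$ is a sum of $M$ independent unit exponentials, and its square root varies by at most $\delta\sqrt{2M}$ within a cube. Integrate the density over the cube. If $\delta$ is small in terms of $\epsilon$ alone, we obtain
\begin{equation}\label{eq:aep}
\big|-\log p(U)-\log\det\Sigma-M\log(\pi e/\delta^2)\big|\le\epsilon M
\end{equation}
except with probability exponentially small in $M$, uniformly in the mean and in $\Sigma$.

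By continuity, \eqref{eq:gauss} persists when $\m J_k$ is defined with some $\rho'<\rho$ in place of $\rho$. Let $\Gamma=(\gamma_1,\dots,\gamma_n)$ be i.i.d.\ copies of $\gamma$, and let $U_j$ be the cube containing
\[
\big(\m A_j(\gamma_i)\m X(i)/\sqrt{\rho'}+\m N_j(i)\big)_{i\le n},
\]
where the $\m N_j(i)$ are independent $\mathcal{CN}(0,\m I)$. This vector has norm $O(\sqrt n)$ except with negligible probability, and a ball of that radius meets $2^{O(n)}$ cubes. So this is a source.

Given $(\m Y_k^n,\Gamma)$, the vector for stream $j$ is Gaussian with block-diagonal covariance, the blocks being $\m I+\m A_j(\gamma_i)\m J_k^{-1}\m A_j(\gamma_i)^*$. Given $(\Omega,\Gamma)$, by~\eqref{eq:post}, the vectors for $\cS$ are jointly Gaussian with blocks $\m I+\m A_\cS(\gamma_i)\Pi(i)\m A_\cS(\gamma_i)^*$. Since $\Gamma$ is independent of $\Omega$, Hoeffding's inequality applies to the sums of the log-determinants, conditionally on $\Omega$.

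Let each list consist of the cubes of conditional probability at least $2^{-n\beta_j}$. By~\eqref{eq:aep}, the hypotheses of Lemma~\ref{lem:hash} hold with $\beta_j$ and $\alpha_\cS$ within $O(\epsilon)$ of the corresponding terms of~\eqref{eq:gauss}, increased by $\log(\pi e/\delta^2)$ for each row. These increases cancel.
\end{IEEEproof}

We call the maximum in~\eqref{eq:gauss} the \emph{cost} of stream $j$. For constant matrices we use two facts. If $\m A_j^*\m A_j\preceq\m J_k$ for all $k\in\mathcal K_j$, then $\m A_j\m J_k^{-1}\m A_j^*\preceq\m I$, so the cost is at most the rank of $\m A_j$. Also, by eigenvalue interlacing, the right side of~\eqref{eq:gauss} equals $\psi(\m I+\sum_{j\in\cS}\m A_j^*\m A_j)$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:p1}

\subsection{Achievability}
Give each receiver with positive rate one stream, with $\m A_k=\sqrt\rho\,\m H_k$. Its cost is at most $r_k$, and the right side of~\eqref{eq:gauss} for the set $S$ is $C_S$. Lemma~\ref{lem:gauss} and passage to the closure give~\eqref{eq:inner}.

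\subsection{Converse}
Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $\m H_S^*\m H_S$. Let the eavesdropper observe the components of the input along the first $N_E$ eigenvectors, and let $\Pi$ project onto the others. Fano's inequality and secrecy give
\begin{align*}
n(R_0+R(S))&\le I(\m X^n;\m Y_S^n|\tY^n)+o(n)\\
&\le I(\m X^n;\m H_S\Pi\m X^n+\m Z_S^n)+o(n)\\
&\le n\max_{p_i\ge0,\ \sum p_i\le P}\ \sum_{i>N_E}\log(1+p_i\mu_i)+o(n).
\end{align*}
Moreover,
\[
\log\frac{1+p_i\mu_i}{1+\rho\mu_i}\le\log\max\Big\{1,\frac{p_i}\rho\Big\}\le\frac{\log e}{e}\cdot\frac{p_i}\rho .
\]
The last terms sum to at most $N(\log e)/e<0.54N$, which proves~\eqref{eq:outer}. The s.d.o.f.\ statement follows from the two bounds.

\section{Proof of Theorem~\ref{thm:2}}\label{sec:p2}

The common subspace $V_1\cap V_2$ used in~\cite{hky} is discontinuous in the channel matrices. To obtain a uniform gap we replace it by the matrix
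\[
\m T=(\m J_1^{-1}+\m J_2^{-1})^{-1},
\]
which satisfies $\m T\preceq\m J_1$ and $\m T\preceq\m J_2$. Put $C_0=\psi(\m I+\m T)$.

\begin{lemma}\label{lem:super}
$C_1+C_2\le C_{12}+C_0+2N$.
\end{lemma}

\begin{IEEEproof}
Let $\m M_1=\m T$ and $\m M_2=\m J_1+\m J_2$. Since $\m T=\m J_1\m M_2^{-1}\m J_2$,
\begin{equation}\label{eq:det}
\det\m M_1\det\m M_2=\det\m J_1\det\m J_2 .
\end{equation}
Let $\chi(\m M)$ be the product of the $N_E$ largest eigenvalues of $\m M$, and let $\m F$ have $N_E$ orthonormal columns. In the identity $x^*\m Tx=\min_{y+z=x}(y^*\m J_1y+z^*\m J_2z)$, restrict $y,z$ to the range of $\m F$. This shows that
\[
\m F^*\m T\m F\preceq\big((\m F^*\m J_1\m F)^{-1}+(\m F^*\m J_2\m F)^{-1}\big)^{-1}.
\]
Applying~\eqref{eq:det} to the compressed matrices, and then interlacing, gives
\begin{equation}\label{eq:comp}
\det(\m F^*\m M_1\m F)\det(\m F^*\m M_2\m F)\le\chi(\m J_1)\chi(\m J_2).
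\end{equation}

We choose $\m F$ halfway between two leading eigenspaces. Let the columns of $\m F_i$ be an orthonormal basis for the span of $N_E$ leading eigenvectors of $\m M_i$. By the singular value decomposition we may assume that $\m D=\m F_1^*\m F_2$ is diagonal and nonnegative. Then $\m F=(\m F_1+\m F_2)(2\m I+2\m D)^{-1/2}$ has orthonormal columns, and $\m F_i^*\m F=((\m I+\m D)/2)^{1/2}$. Since $\m M_i\succeq\m F_i(\m F_i^*\m M_i\m F_i)\m F_i^*$, we get $\det(\m F^*\m M_i\m F)\ge2^{-N_E}\chi(\m M_i)$.

As $\psi=\log\det-\log\chi$, relations~\eqref{eq:det} and~\eqref{eq:comp} now give
\[
C_1+C_2\le\psi(\m M_1)+\psi(\m M_2)+2N_E .
\]
Finally $\psi(\m M_1)\le C_0$, and $\m M_2\preceq2\m J_{12}$ gives $\psi(\m M_2)\le C_{12}+N-N_E$.
\end{IEEEproof}

Now assume~\eqref{eq:inner2}. Split the common message into parts of rates $a=\min\{R_0,(C_0-N)^+\}$ and $b=R_0-a$. Stream $0$ carries the first part to both receivers, with $\m A_0=\m T^{1/2}$. For $k=1,2$, stream $k$ carries $W_k$ and the second part to receiver $k$, with $\m A_k=\sqrt\rho\,\m H_k$. Streams of rate zero are omitted. Each cost is at most $N$, and it suffices to verify~\eqref{eq:gauss} with weak inequalities.

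For $\cS=\{0\}$ the condition holds by the choice of $a$. For $\{k\}$ and $\{0,k\}$ it follows from $R_0+R_k\le C_k-3N$. For sets containing both $1$ and $2$ it suffices that
\[
R_0+b+R_1+R_2\le C_{12}-3N .
\]
If $b=0$, this is~\eqref{eq:inner2}. If $b>0$, then $a\ge C_0-N$, and by Lemma~\ref{lem:super} the left side is
\[
(R_0+R_1)+(R_0+R_2)-a\le C_1+C_2-C_0-5N\le C_{12}-3N .
\]
This proves the theorem.

\section{Proof of Theorem~\ref{thm:3}}\label{sec:p3}

If some $r_k\le N_E$, then~\eqref{eq:3a} forces $d_0=0$, the other inequalities are redundant, and Theorem~\ref{thm:1} applies. We therefore assume that $r_k>N_E$ for all $k$. When used together as receiver indices, $i,j,k$ are distinct.

\subsection{A Motivating Example: $3\times2\times2\times2\times1$ Channel}
Let $N=3$ and $N_E=1$, and let the receivers observe $(x_1,x_2)$, $(x_2,x_3)$ and $(x_1,x_3)$. Theorem~\ref{thm:3} gives $d_0+d_k\le1$ and $2d_0+d(123)\le2$. The point with all four coordinates equal to $1/2$ satisfies the cut-set bound but lies outside this region.

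Suppose that a generic direction $\m g$ is reserved for artificial noise, as in~\cite{gn}. Each receiver retains one linear form that vanishes on $\m g$. These forms span three distinct lines in a plane, and the plane can carry one common symbol or two private ones. A fixed $\m g$ is insecure, since the eavesdropper can also cancel it. We therefore vary $\m g$ with time and make its sequence part of the seed.

\subsection{Achievability}
Fix a tuple satisfying~\eqref{eq:3a}--\eqref{eq:3c}.

\subsubsection{Generic restriction}
For an $N\times N_E$ matrix $\m G$, let $\hat V_k=\{v\in V_k:v\m G=0\}$. For generic $\m G$, meaning outside a proper algebraic set,
\begin{equation}\label{eq:dil}
\dim\bigcap_{k\in S}\hat V_k=t_S,\qquad \dim\sum_{k\in S}\hat V_k=\hat c_S:=\min_{\mathcal P}\sum_{B\in\mathcal P}c_B ,
\end{equation}
where $\mathcal P$ ranges over the partitions of $S$ into nonempty sets. The first formula is elementary. The second is Lov\'asz's theorem on generic sections of a finite family of subspaces~\cite{lov}, in the version for arbitrary codimension given by Raz and Wigderson~\cite{rw}.

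Summing~\eqref{eq:3a} over a minimizing partition gives $d_0+d(S)\le\hat c_S$. If $\hat c_S<c_S$, the partition has at least two parts, and we even get $2d_0+d(S)\le\hat c_S$. Consequently~\eqref{eq:3a}--\eqref{eq:3c} all remain true with $\hat c$ in place of $c$.

We now use the classification of triples of subspaces~\cite{eti,yj}. It expresses $\hat V_1+\hat V_2+\hat V_3$ as a direct sum of lines and planes, in such a way that each $\hat V_k$ is the direct sum of its intersections with the summands, and each plane meets the three subspaces in three distinct lines. By~\eqref{eq:dil}, there are $t=t_{123}$ lines lying in all three subspaces, and $b_k=t_{ij}-t$ lines lying in just $\hat V_i$ and $\hat V_j$. The number $m$ of planes satisfies
\begin{equation}\label{eq:count}
b_1+b_2+b_3+m=\hat c_1+\hat c_2+\hat c_3-\hat c_{123}-2t .
\end{equation}
The number of lines lying in $\hat V_k$ alone is then fixed by $\hat c_k$. All these numbers are the same for every generic $\m G$, so we may label the summands consistently.

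\subsubsection{Secure use of the summands}
Assign a \emph{mode} to each summand. A line carries one stream, to some of the receivers whose subspaces contain it. A plane carries either one stream to all three receivers, or a private stream to each of at most two receivers. A summand may also be idle. We claim that all streams simultaneously achieve one secure degree of freedom.

By interpolation, choose a polynomial curve $\m G(x)$ that passes through one generic matrix and through each matrix formed from $N_E$ columns of the identity. For any $\tH$ of rank $N_E$, the polynomial $\det(\tH\m G(x))$ is nonzero, because $\tH$ has a nonzero maximal minor. Its degree is at most a constant $D$ independent of $\tH$. All but finitely many parameters give generic matrices. Choose $L>2D$ such parameters, and let $\gamma$ be uniform on them. If $N_E=0$, the same argument applies with empty $\m G$ and $D=0$.

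For stream $j$, let the $m_j\le2$ rows of $\m B_j(\gamma)$ be a basis of the line or plane that it uses in the decomposition for $\m G(\gamma)$. A private stream in a plane uses its receiver's line. The matrix $\m B(\gamma)$ stacking all these rows has full row rank, and $\m B(\gamma)\m G(\gamma)=0$. Put $\m A_j=\sqrt\rho\,\m B_j$.

For $k\in\mathcal K_j$, the row space of $\m B_j$ meets $V_k$ nontrivially. Hence
\[
\log\det(\m I+\m A_j\m J_k^{-1}\m A_j^*)=\log\frac{\det(\m J_k+\rho\m B_j^*\m B_j)}{\det\m J_k}\le(m_j-1)\log P+O(1).
\]
Next let $\Pi$ project onto the kernel of $\tH$, and suppose that $\tH\m G(\gamma)$ is invertible. A row vector $v$ with $v\Pi=0$ has the form $z\tH$, and $v\m G(\gamma)=0$ then forces $z=0$. Thus the least eigenvalue of $\m B(\gamma)\Pi\m B(\gamma)^*$ is positive for all but at most $D$ values of $\gamma$. The $(D+1)$st smallest of these $L$ numbers is a positive continuous function of $\Pi$, so by compactness it is bounded away from zero. The same lower bound holds for principal submatrices.

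The right side of~\eqref{eq:gauss} is therefore at least $(1-D/L)\sum_{j\in\cS}m_j\log P-O(1)$. Each stream achieves $1-2D/L$ degrees of freedom, and letting $L\to\infty$ proves the claim.

By Remark~\ref{rem:ts}, each summand can divide its time arbitrarily among its modes. For a summand $\Sigma$ put $f_\Sigma(S)=\dim\sum_{k\in S}(\Sigma\cap\hat V_k)$. The convex hull of its private modes is the polymatroid $\{p\ge0:p(S)\le f_\Sigma(S)\text{ for all }S\}$. The Minkowski sum of polymatroids is the polymatroid of the sum of their rank functions~\cite[Ch.~44]{sch}. Hence, if $\Sigma$ is left for private use for a fraction $\phi_\Sigma$ of the time, we can deliver any private loads $p\ge0$ with
\begin{equation}\label{eq:poly}
p(S)\le f(S):=\sum_\Sigma\phi_\Sigma f_\Sigma(S)\qquad\text{for all }S .
\end{equation}

\subsubsection{Allocation}
If $d_0\le t$, send the common message on the lines shared by all three receivers. Then $f(S)=\hat c_S-d_0\ge d(S)$, and we are done.

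Otherwise devote those $t$ lines entirely to the common message, and define
\[
d'=d_0-t,\qquad c'_S=\hat c_S-t,\qquad e_S=2d'+d(S)-c'_S .
\]
We have $d'+d_k\le c'_k$ and $c'_i+c'_j-c'_{ij}=b_k$. Together with~\eqref{eq:3a}--\eqref{eq:3c} for $\hat c$, this gives
\[
e_{ij}\le b_k,\qquad e_S\le d',\qquad e_{123}\le b_k,\qquad e_S+e_{S'}\le d',
\]
the last for $S,S'$ as in~\eqref{eq:3c}. So the numbers $y_k^0=\max\{0,e_{ij},e_{123}\}$ satisfy $y_k^0\le b_k$ and $y_i^0+y_j^0\le d'$.

Move $(y_1,y_2,y_3,u)$ along the segment from $(y_1^0,y_2^0,y_3^0,0)$ to $(b_1,b_2,b_3,m)$. Stop when $u+\max_{i\ne j}(y_i+y_j)$ first equals $d'$, or at the endpoint if this never happens. Write $y=y_1+y_2+y_3$. At the stopping point,
\begin{equation}\label{eq:alloc}
y_k\ge e_{ij},\qquad u+y\ge d'+e_{123}.
\end{equation}
The first inequality holds because no coordinate decreases. For the second, in the first case $u+y=d'+\min_ky_k\ge d'+e_{123}$. At the endpoint, \eqref{eq:count} gives $u+y=\sum_kc'_k-c'_{123}\ge3d'+d(123)-c'_{123}=d'+e_{123}$.

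Use an amount $y_k$ of the lines shared by $i$ and $j$, and an amount $u$ of the planes, for common data. Send receiver $k$ a further amount $z_k=d'-u-y_i-y_j\ge0$ of common data privately. Fill all these places with distinct packets of a Reed--Solomon encoding of $W_0$. Each receiver obtains a total amount $d_0$ and so decodes $W_0$, with a rounding loss that vanishes as the number of packets grows.

The private loads are now $p_k=d_k+z_k$, and the remaining resources are
\[
f(k)=c'_k-u-y_i-y_j,\qquad f(S)=c'_S-2u-y\quad(|S|\ge2).
\]
For one receiver, \eqref{eq:poly} reads $d'+d_k\le c'_k$. For two and three receivers it reads, respectively, as the two inequalities in~\eqref{eq:alloc}. This proves achievability.

\subsection{Converse}\label{sec:conv3}
The bound~\eqref{eq:3a} follows from Theorem~\ref{thm:1}. For the others, fix a constant eavesdropper with row space $E$ of dimension $N_E$. For a subspace $F\supseteq E$ of row vectors, put $\bar F=\dim F-N_E$. Apply a fixed basis of $F$ to each $\m X(i)$, round the real and imaginary parts to integers, and call the resulting sequence $[F]$. Below, the constants in $O(n)$ do not depend on $P\ge2$.

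For subspaces $F,F^1,\dots,F^s$ containing $E$, and $F'=E+F^1+\dots+F^s$,
\begin{equation}\label{eq:quant}
H\big([F]\,\big|\,[F^1],\dots,[F^s],\tY^n\big)\le n\big(\dim(F+F')-\dim F'\big)\log P+O(n).
\end{equation}
Indeed, extend $F'$ to $F+F'$ by that many linear forms. By the power constraint, the rounded values of each form have entropy at most $n\log P+O(n)$. Once they are also given, only boundedly many values of $[F]$ are possible at each time. Similarly, $[F]$ determines $\m H_S\m X(i)$ to within a bounded error when $F\supseteq V_S$, so that
\begin{equation}\label{eq:res}
I(W;\m Y_S^n\,|\,[F],\tY^n)=O(n).
\end{equation}

Define
\[
h(F)=\frac{H([F]\,|\,W_0,\tY^n)}{n\log P},\qquad a(F)=\bar F-h(F),\qquad F_S=V_S+E .
\]
We omit terms that vanish when $n\to\infty$ and then $P\to\infty$. The following properties hold.
\begin{enumerate}
\item $a(F)\le\bar F$, since entropy is nonnegative. Also $a$ is increasing, by~\eqref{eq:quant}.
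\item $a(F)+a(F')\le a(F+F')+a(F\cap F')$. To see this, apply submodularity of entropy to the pairs $([F],[F\cap F'])$ and $([F'],[F\cap F'])$. Then use~\eqref{eq:quant} and the dimension formula for a sum of subspaces.
\item $a(F_k)\ge d_0$. Secrecy, Fano's inequality and~\eqref{eq:res} bound $d_0$ by $I(W_0;[F_k]|\tY^n)/(n\log P)$, which is at most $\bar F_k-h(F_k)$ by~\eqref{eq:quant}.
\item $d(S)\le h(F_S)=\bar F_S-a(F_S)$. In the same way, $d(S)$ is at most $I(W_S;[F_S]|W_0,\tY^n)/(n\log P)$.
\end{enumerate}

To prove~\eqref{eq:3b}, choose $E\subseteq V_i$ so that it contains, or is contained in, $V_i\cap V_j$. Then $\bar F_{123}=c_{123}$, and $F_i\cap F_j=(V_i\cap V_j)+E$ has dimension $N_E+t_{ij}$. Hence
\[
c_{123}-d(123)\ge a(F_{123})\ge a(F_i+F_j)\ge2d_0-t_{ij}.
\]

To prove~\eqref{eq:3c}, relabel so that $S\supseteq\{1,2\}$ and $S'\supseteq\{1,3\}$. Take a basis of $V_1$ that starts with a basis of $V_1\cap V_2\cap V_3$ and contains bases of $V_1\cap V_2$ and $V_1\cap V_3$. Let $E$ be spanned by its first $N_E$ vectors. Then
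\[
F_1\cap F_2\cap F_3=\big((V_1\cap V_2)+E\big)\cap\big((V_1\cap V_3)+E\big)=(V_1\cap V_2\cap V_3)+E,
\]
which has dimension $N_E+t_{123}$. Using properties 4 and 1, and then property 2 twice, we obtain
\begin{align*}
c_S+c_{S'}-d(S)-d(S')&\ge a(F_1+F_2)+a\big((F_1\cap F_2)+F_3\big)\\
&\ge a(F_1)+a(F_2)+a(F_3)-a(F_1\cap F_2\cap F_3)\\
&\ge3d_0-t_{123}.
\end{align*}
This proves Theorem~\ref{thm:3}.

\section{Proof of Theorem~\ref{thm:4}}\label{sec:p4}

In this section $\bar{\m X}$ is the input rounded to Gaussian integers.

\subsection{Achievability}
Take a finitely supported integer pair $(A,B)$ with $\sigma=\max\{H(A),H(B),H(A+B)\}>0$, and put $\sigma'=H(A-B)$. Choose an integer $q$ larger than four times every possible value of $|A|$ and $|B|$. Let $\theta=1/(2\log q)$ and $M=\lfloor\theta\log P\rfloor$. Note that $\theta\sigma,\theta\sigma'\le1/2$. From independent copies $(A_l,B_l)$ form the vector
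\[
\Lambda=\Big(\sum_{l=0}^{M-1}q^lA_l,\ \sum_{l=0}^{M-1}q^lB_l,\ 0,\dots,0\Big)^{\mathsf T}.
\]
Its entries have magnitude at most $\sqrt P$. Expansions with digits of magnitude less than $q/2$ are unique. Thus $H(\m H_k\Lambda)\le M\sigma$ for $k\le3$, and $H(\m H_4\Lambda)=M\sigma'$.

We apply Lemma~\ref{lem:hash} with $\rho'=\rho/2$ and constant $\Gamma$. Let $\Lambda^n$ be i.i.d.\ and independent of $\m X^n$. Stream $0$ goes to all receivers and stream $4$ to receiver $4$, with
\[
U_0=\bar{\m X}^n-\Lambda^n,\qquad U_4=\m H_4\bar{\m X}^n .
\]
The $O(\cdot)$ constants below do not depend on $P$, and we ignore negligible events. Both variables have norm $O(\sqrt{nP})$, so this is a source.

\emph{Lists.} The lattice point $\m H_k\bar{\m X}^n$ lies within $O(\sqrt n)$ of $\m Y_k^n$, which leaves $2^{O(n)}$ candidates. Thus $\beta_4=O(1)$. To list $U_0$, receiver $k$ combines these candidates with the at most $2^{n(H(\m H_k\Lambda)+1)}$ typical values of $\m H_k\Lambda^n$. This lists $\m H_kU_0$. A further $N-r_k$ coordinate sequences determine $U_0$, and there are $P^{n(N-r_k)}2^{O(n)}$ choices for them. Since $N-r_k=2$ for $k\le3$ and $N-r_4=1$, we may take
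\[
\beta_0=(2+\theta\sigma)\log P+O(1).
\]

\emph{Conditional probabilities.} By~\eqref{eq:post}, given $\Omega$ the inputs are independent, each with variance $\rho'$ in five complex dimensions. So each value of $\bar{\m X}(i)$ has probability $O(P^{-5})$. The matrix $\m H_4$ has $N_E+4$ singular values at least $1$, so $\m H_4\Pi(i)$ has at least four. Hence each value of $\m H_4\bar{\m X}(i)$ has probability $O(P^{-4})$. Conditioning on $\Lambda^n$, which is independent of $(\m X^n,\Omega)$, also gives
\[
p(u_0|\Omega)\le P^{-5n}2^{O(n)},\qquad p(u_0,u_4|\Omega)\le\Pr[\m H_4\Lambda^n=u_4-\m H_4u_0]\,P^{-5n}2^{O(n)} .
\]
By typicality of $\m H_4\Lambda^n$ we may therefore take, up to $O(1)$,
\[
\alpha_{\{0\}}=5\log P,\qquad\alpha_{\{4\}}=4\log P,\qquad\alpha_{\{0,4\}}=(5+\theta\sigma')\log P .
\]
Lemma~\ref{lem:hash} gives $d_0=3-\theta\sigma$ and $d_4=\theta\sigma'$. The ratio $d_4/(3-d_0)=\sigma'/\sigma$ can be made arbitrarily close to $\kappa$.

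\subsection{Converse}
We first extend~\eqref{eq:kt} to conditional entropies. It holds for finitely supported integer vectors, because some homomorphism to $\mathbb Z$ is injective on the four finite supports involved. The set of vectors $(H(A),H(B),H(A+B),H(A-B))$ so obtained is closed under addition, by concatenating independent pairs. Since~\eqref{eq:kt} is homogeneous and preserved under limits, it holds on the closed convex cone generated by this set. That cone contains the vectors of all integer-vector pairs of finite entropy, by truncation. It also contains their averages, and hence the vectors of conditional entropies.

Let the eavesdropper observe the last $N_E$ inputs, so that $E\subseteq V_k$ for all $k$. Properties 3 and 4 of Section~\ref{sec:conv3} hold for any number of receivers. They give $h(V_k)\le3-d_0$ for $k\le3$, and $d_4\le h(V_4)$. From the rounded input sequences form the integer vectors
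\[
A=(\bar x_1^n,\bar x_3^n,\bar x_4^n,0),\qquad B=(\bar x_2^n,0,-\bar x_4^n,\bar x_5^n).
\]
Then
\[
A+B=(\bar x_1^n+\bar x_2^n,\bar x_3^n,0,\bar x_5^n),\qquad A-B=(\bar x_1^n-\bar x_2^n,\bar x_3^n,2\bar x_4^n,-\bar x_5^n).
\]
Given $\tY^n$, the variables $A,B,A+B,A-B$ determine, and are determined by, $[V_1],[V_2],[V_3],[V_4]$ respectively, up to boundedly many choices at each time. Applying~\eqref{eq:kt} conditionally on $(W_0,\tY^n)$ yields
\[
d_4\le h(V_4)\le\kappa\max_{k\le3}h(V_k)\le\kappa(3-d_0).
\]
This proves Theorem~\ref{thm:4}.

\section{Conclusion}\label{sec:concl}

With a rank-limited eavesdropper, the cut-set bound describes the secrecy capacity region to within a gap that depends only on the number of transmit antennas. This holds for private messages to any number of receivers, and for common and private messages to two. With a common message and three receivers, two further families of inequalities give the exact s.d.o.f.\ region. In each of these cases an adaptive eavesdropper costs no more degrees of freedom than a fixed unknown one.

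We have not obtained a constant gap for three receivers with a common message, and we have not treated the mutual privacy constraint of~\cite[Theorem~2]{hky}. The s.d.o.f.\ region with a common message remains open for $K\ge4$. By Theorem~\ref{thm:4}, a solution for all channels would have to determine the Katz--Tao exponent, so generic channel matrices may be a more tractable next case.

\end{document}
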